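\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\defsp}{\operatorname{Def}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{KSB smoothings via Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Koll\'ar's theorems on the irreducible components of the KSB deformation spaces of cyclic and dihedral surface pairs. The deformations of a cyclic quotient singularity, with or without its boundary, are read off from a single three-term recurrence.
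\end{abstract}

\maketitle

\tableofcontents

A KSB deformation of a log canonical surface pair $(S,D)$ is, roughly, one in which $K_S+D$ stays ${\mathbb Q}$-Cartier. For $D$ reduced and nonempty, the irreducible components of the resulting space $\defsp_{\rm KSB}(S,D)$ were determined by Koll\'ar \cite{k-pairs}. If $S$ is a cyclic quotient and $D$ is its toric boundary, they match the components of $\defsp(S)$, although they are usually of smaller dimension.

The proof in \cite{k-pairs} goes through threefolds. One takes the canonical modification of a 1-parameter deformation as in \cite{ksb}, follows the boundary on it by adjunction, and then deforms and blows down the resulting P-modification of $S$. The dihedral case also needs the classification of the P-modifications of dihedral quotients.

Here we replace all of this by a computation with Laurent polynomials in two variables. It treats $\defsp(S)$ and $\defsp_{\rm KSB}(S,D)$ at the same time, so nothing about the components of either space is assumed. Apart from the toric description of $S$, we use only the general facts listed in Paragraph~\ref{general.say}.

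\section{Components and triangulations}

Singularities are named by the dual graphs of their minimal resolutions. A number $c_i\geq 2$ stands for a rational curve of self-intersection $-c_i$, and $\bullet$ for a branch of $D$. The results to be proved are Theorems~1 and~2 of \cite{k-pairs}.

\begin{thm}\label{cyclic.thm}
Let $(S,D)$ be the pair $(\bullet - c_1 - \cdots - c_s - \bullet)$. Forgetting $D$ induces a bijection from the irreducible components of $\defsp_{\rm KSB}(S,D)$ to those of $\defsp(S)$. Over each component of $\defsp_{\rm KSB}(S,D)$, the general fiber is a smooth surface with a smooth curve.
\end{thm}

\begin{thm}\label{dihedral.thm}
There is a bijection between the irreducible components of
$$
\defsp_{\rm KSB}\left(
\begin{array}{ccl}
 & 2 &\\
 & | &\\
2\ -\!\!\!\! & c_1 & \!\!\!\!-\ c_2\ -\ \cdots\ -\ c_s\ -\ \bullet
\end{array}
\right)
$$
and those of $\defsp(c_2-\cdots-c_s)$. Over each component of the first space, the general fiber has exactly two singular points, both of type $(2-\bullet)$.
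\end{thm}

For $s=1$ the empty chain means a smooth point. Both theorems come from the following explicit family.

\begin{defn}\label{data.defn}
Write $[c_1,\dots,c_s]=\frac nq$ and $\frac n{n-q}=[a_1,\dots,a_r]$ as Hirzebruch--Jung continued fractions, and set $\ba:=(a_1,\dots,a_r)$. A {\it datum} $\bp$ over a $\C$-algebra $A$ consists of monic polynomials $P_i\in A[T]$ of degree $a_i$ and elements $t_i\in A$, for $1\leq i\leq r$. Starting from variables $x_0, x_1$, with $t_0=t_{r+1}=0$, we define $x_2,\dots,x_{r+1}$ by
$$
y_{i-1}\,x_{i+1}=P_i(x_i),\qtq{where} y_i:=x_i+t_i.
\eqno{(\ref{data.defn}.1)}
$$
The datum is {\it regular} if every $x_i$ lies both in $A[x_0^{\pm1},x_1]$ and in $A[y_r,x_{r+1}^{\pm1}]$. Regular data form a closed subscheme $Z$ of the affine space of all data; see (\ref{polar.lem}). It contains the point $o$ where $P_i=T^{a_i}$ and $t_i=0$. Set $Z^0:=Z\cap(t_1=\cdots=t_r=0)$.

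Let $\tau$ be a triangulation of a convex polygon with consecutive vertices $*,1,\dots,r$. Let $k_i$ be the number of triangles at the vertex $i$, and $\bk(\tau):=(k_1,\dots,k_r)$. If $*i$ is an edge (side or diagonal) of $\tau$, write $k_i=k'_i+k''_i$, where $k'_i$ counts the triangles in the polygon $*,1,\dots,i$ and $k''_i$ those in $*,i,\dots,r$. For $r=1$ there is one, empty, triangulation, and $*1$ is an edge. Let $Z_\tau$ be the set of data such that
$$
\begin{array}{ll}
T^{k'_i}(T+t_i)^{k''_i}\mbox{ divides }P_i & \mbox{if $*i$ is an edge, and}\\[.5ex]
t_i=0\mbox{ and }T^{k_i}\mbox{ divides }P_i & \mbox{otherwise.}
\end{array}
\eqno{(\ref{data.defn}.2)}
$$
It is nonempty iff $\bk(\tau)\leq\ba$ termwise. Then it is a closed subvariety through $o$, isomorphic to an affine space. Setting all $t_i=0$ cuts out the coordinate subspace
$$
Z^0_\tau=\bigl\{T^{k_i}\mbox{ divides }P_i\mbox{ for every }i\bigr\}.
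$$
\end{defn}

\begin{thm}\label{structure.thm}
Let $(S,D)$ be as in Theorem~\ref{cyclic.thm}.
\begin{enumerate}
\item $(o\in Z)$ is the base of a versal deformation of $S$, whose restriction to $(o\in Z^0)$ is a versal KSB deformation of $(S,D)$.
\item $\red Z=\bigcup_\tau Z_\tau$, and there are no inclusions among the nonempty $Z^0_\tau$.
\item The general fiber over each nonempty $Z^0_\tau$ is a smooth pair.
\end{enumerate}
\end{thm}

This implies Theorem~\ref{cyclic.thm}. Indeed, by (\ref{structure.thm}.2) a nonempty $Z^0_\tau$ lies in $Z_{\tau'}$ only for $\tau'=\tau$. So the $Z^0_\tau$ and the $Z_\tau$ with $\bk(\tau)\leq \ba$ are the irreducible components of $(o\in Z^0)$ and of $(o\in Z)$, and they are matched by inclusion.

\medskip

{\it Outline of the proofs.}
The smooth locus of $S$ is covered by two copies of $\C^*\times\C$. An infinitesimal deformation changes only their gluing, and (\ref{data.defn}.1) is such a gluing. In (\ref{lift.prop}) we check, by looking at exponents, that no other gluing allows the functions on $S$ to lift. For a KSB deformation the gluing can also be made to preserve a logarithmic 2-form, and then the translations $t_i$ are not needed. This gives (\ref{structure.thm}.1).

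Whether a datum over $\C$ is regular depends only on the orders of vanishing of the $P_i$ at $0$ and $-t_i$. This is seen from the product formula (\ref{product.lem}), which also gives the smoothness of the general fibers. Theorem~\ref{dihedral.thm} is obtained in Section~\ref{dihedral.sec} by taking the fixed points of an involution on $Z^0$.

\medskip

{\it Earlier work.}
The equations (\ref{data.defn}.1) are among those used for cyclic quotients since \cite{riem}; see \cite{ste-09} for an account that includes the theses of Arndt, Brohme and Hamm. The families over the $Z_\tau$, and their indexing by zero chains or triangulations, are due to Christophersen and Stevens \cite{chr, ste-91}. So the part of Theorem~\ref{structure.thm} that concerns $\red\defsp(S)$ is theirs. They get the completeness of the list from \cite{ksb}; we get it from (\ref{lift.prop}).

Working on the smooth locus goes back to \cite{sch-71}, and the KSB condition is expressed through divergences, to first order, in \cite{alt-k} and \cite[Sec.9]{k-pairs}. Solving the recurrence in terms of $x_0,x_1$ is used in \cite{n-pp} to describe Milnor fibers. Our charts are modeled on the wall-crossing maps of \cite{kon-soi, ghk}, and regularity on the upper bounds of \cite{bfz}. That the dihedral case can in principle be reduced to the cyclic one by a double cover is pointed out in \cite[Sec.3]{k-pairs}.

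\section{Toric charts}

\begin{say}[KSB deformations]\label{general.say}
Let $S$ be a normal, affine surface over $\C$ with one singular point, $U$ its smooth locus, and $D\subset S$ a reduced curve that is smooth on $U$. Let $X$ be a flat deformation of $S$ over a local Artin $\C$-algebra $(A,\mathfrak m)$ with residue field $\C$. We view open subsets of $S$ also as open subsets of $X$.

A {\it KSB deformation} of $(S,D)$ consists of such an $X$ and a flat deformation $D_X\subset X$ of $D$, such that the sheaves $\omega^{[j]}_{X/A}(jD_X)$, defined by push-forward from $U$, are flat over $A$ and commute with base change for all $j\in\Z$. We need three standard facts.
\begin{enumerate}
\item A family that has the lifting property for small extensions of Artin rings is versal. Near the singular point it is the pull-back of the miniversal family by a smooth morphism \cite{sch-68, artin}. So it can be used to find the irreducible components and their general fibers.
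\item Since $S$ is Cohen--Macaulay, $\omega_{X/A}$ is flat over $A$ and commutes with base change \cite[3.5.1, 3.6.1]{conrad}.
\item A coherent, $A$-flat sheaf on $X$ whose restriction to $S$ is reflexive equals the push-forward of its restriction to $U$. (Use induction on the length of $A$.)
\end{enumerate}
\end{say}

\begin{notation}[Cyclic quotients]\label{toric.not}
Let $(S,D)$ be as in Theorem~\ref{cyclic.thm}; see \cite[Sec.2.6]{fulton} for what follows. Let $M\cong\Z^2$, with determinant $\pr{\ }{\ }$. There is a strictly convex cone $\sigma$ such that $S=\spec\C[\sigma\cap M]$ and $D$ is the complement of the torus. The minimal generators $u_0,\dots,u_{r+1}$ of $\sigma\cap M$ satisfy
$$
u_{i-1}+u_{i+1}=a_iu_i,\quad \pr{u_i}{u_{i+1}}=1,\qtq{and}\pr{u_i}{u_j}>0\mbox{ for }i<j.
$$
For $i<j$ let $\sigma^\circ_{i,j}$ be the interior of the cone spanned by $u_i,u_j$; for $i\geq j$ it is empty. Set $\sigma^\circ:=\sigma^\circ_{0,r+1}$.

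We write $z^m$ for the monomials, and $z_i:=z^{u_i}$. Then $D=(z_1=\cdots=z_r=0)$, and $U$ is the union of
$$
U':=\spec\C[z_0^{\pm1},z_1]\qtq{and}U'':=\spec\C[z_r,z_{r+1}^{\pm1}].
$$
On these, $D$ is given by $z_1=0$, resp.\ $z_r=0$. A monomial $z^m$ is regular on $U'$ iff $\pr{u_0}m\geq0$, and on $U''$ iff $\pr m{u_{r+1}}\geq 0$. Thus it is regular on both iff $m\in\sigma$, and on neither iff $m\in-\sigma^\circ$.
\end{notation}

\begin{say}[Charts]\label{charts.say}
Fix a datum over any $\C$-algebra $A$. Give $x_0^{b}x_1^{b'}$ the {\it exponent} $bu_0+b'u_1$. We work in the ring of formal series in these monomials whose exponents lie in some translate of $-\sigma$. Call a series {\it monic of exponent $m$} if its exponents lie in $m-\sigma$ and the coefficient at $m$ is 1. Such series are units. So (\ref{data.defn}.1) defines series $x_i,y_i$, and they are monic of exponent $u_i$.

For $0\leq i\leq r$, the monomials of {\it chart $i$} are the $y_i^{b}x_{i+1}^{b'}$ with $b,b'\in\Z$. They are monic of exponent $bu_i+b'u_{i+1}$, hence every series has a unique expansion in each chart. Neighboring charts are related by
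$$
(y_i,x_{i+1})=\Bigl(x_i+t_i,\frac{P_i(x_i)}{y_{i-1}}\Bigr),\qquad
(y_{i-1},x_i)=\Bigl(\frac{P_i(y_i-t_i)}{x_{i+1}},y_i-t_i\Bigr).
$$
These formulas give the following rule.
\begin{enumerate}
\item The monomial of exponent $m$ in one of the charts $i-1$, $i$ equals the monomial of exponent $m$ in the other, plus terms of exponents $m-u_i,\ m-2u_i,\dots$
\end{enumerate}
The {\it left polar part} of a series consists of its terms in chart $0$ with a negative power of $x_1$. The {\it right polar part} consists of its terms in chart $r$ with a negative power of $y_r$. There is a symmetry between left and right: reverse the indices, interchange the $x_i$ with the $y_i$, and replace $(P_i(T),t_i)$ by $(P_i(T-t_i),-t_i)$.

All of this, and also (\ref{polar.lem}.1) below, remains valid if the $P_i$ contain finitely many negative powers of $T$.
\end{say}

\begin{lem}\label{polar.lem}
For every datum the following hold.
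\begin{enumerate}
\item The left polar part of $x_l$ has exponents in $-\sigma^\circ_{0,l-1}$, and the right one has exponents in $-\sigma^\circ_{l+1,r+1}$.
\item If these polar parts vanish, then $x_l\in A[y_i^{\pm1},x_{i+1}]$ for $i<l$, and $x_l\in A[y_{i-1},x_i^{\pm1}]$ for $i>l$.
\end{enumerate}
In particular, a datum is regular iff the polar parts of all the $x_l$ vanish. Their coefficients are the equations of $Z$.
\end{lem}

Proof. By symmetry it is enough to prove the first half of each claim, and we may assume that $l\geq 2$. Since $x_l$ is a monomial of chart $l-1$, by (\ref{charts.say}.1) its exponents in chart $i<l$ have the form
$$
m=u_l-\textstyle\sum_{i<j<l}n_ju_j\qtq{with}n_j\geq0.
$$
These satisfy $\pr{u_{l-1}}m>0$. If also $\pr{u_0}m<0$, then $m\in-\sigma^\circ_{0,l-1}$, proving (1).

In case (2) the exponents in chart $0$ satisfy $\pr{u_0}m\geq0$ and $\pr{u_{l-1}}m>0$, hence $\pr{u_i}m\geq0$. Subtracting $u_1,\dots,u_i$ from $m$ preserves the last inequality, so it also holds in chart $i$. There it says that $x_{i+1}$ occurs with nonnegative powers only. It also bounds the $n_j$, so the expansion is finite. \qed

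\begin{lem}\label{flat.lem}
For a regular datum $\bp$, the ring $R_\bp:=A[x_0,\dots,x_{r+1}]$ is a free $A$-module. A basis is given by the $\theta_m$ for $m\in\sigma\cap M$, where $\theta_m:=x_i^{b}x_{i+1}^{b'}$ if $m=bu_i+b'u_{i+1}$ with $b,b'\geq0$.
\end{lem}

Proof. Fix a linear degree function $M\to\Z$ that is positive on $\sigma\setminus\{0\}$. By (\ref{charts.say}.1), the top degree terms of a series have the same exponents and coefficients in every chart. A nonzero $f\in R_\bp$ has no polar parts, so these exponents lie in $\sigma$. Thus $\deg f\geq0$, and we can lower the degree by subtracting a linear combination of the $\theta_m$. So the $\theta_m$ span $R_\bp$. They are independent since $\theta_m$ is monic of exponent $m$. \qed

\medskip

Hence the $\spec R_\bp$ form a flat family over $Z$, compatibly with base change, and the fiber over $o$ is $S$.

\section{Versality}

\begin{defn}\label{frame.defn}
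Let $X$ be a deformation of $S$ over an Artin ring $A$. A {\it frame} of $X$ is a datum $\bp$ over $A$ that reduces to $o$, together with liftings $x_i\in\cO(X)$ of the $z_i$ that satisfy (\ref{data.defn}.1). For a KSB deformation $(X,D_X)$, a {\it KSB frame} is a frame such that all $t_i=0$, and $D_X$ is defined by $x_1$ on $U'$ and by $x_r$ on $U''$.

Given a frame, flatness shows that $\cO_X(U')=A[x_0^{\pm1},x_1]$ and $\cO_X(U'')=A[y_r,x_{r+1}^{\pm1}]$. So $\bp$ is regular and $\cO(X)=R_\bp$. Thus a frame is the same as a map $\spec A\to(o\in Z)$ together with an isomorphism of $X$ with the induced deformation.

If all $t_i=0$, then there is a unique KSB deformation $(X,D_X)$ for which the frame is a KSB frame. Indeed, by (\ref{data.defn}.1) the form
$$
\Omega:=d\log x_i\wedge d\log x_{i+1}
\eqno{(\ref{frame.defn}.1)}
$$
is then independent of $i$. Division by $\Omega$ is a map $\omega_{X/A}\to\cO_X$ over $U$, with image $(x_1)$ on $U'$ and $(x_r)$ on $U''$. By (\ref{general.say}.2--3) it extends to $X$, and its restriction to $S$ is an isomorphism of $\omega_S$ onto the ideal of $D$. So its cokernel is flat and defines $D_X$. The powers of $\Omega$ trivialize the $\omega^{[j]}_{X/A}(jD_X)$, hence $(X,D_X)$ is a KSB deformation. Uniqueness holds since a flat $D_X$ is determined by its restriction to $U$.
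\end{defn}

Theorem~\ref{structure.thm}.1 is therefore equivalent to the following.

\begin{prop}\label{lift.prop}
Let $0\neq\epsilon\in\mathfrak m$ satisfy $\mathfrak m\epsilon=0$, and let $\bar X$ be the restriction of $X$ to $A/(\epsilon)$. Every frame $(\bar\bp,\bar x_i)$ of $\bar X$ lifts to a frame of $X$. The same holds for KSB frames of KSB deformations.
\end{prop}

Proof. Let $\Lambda',\Lambda''\subset\Lambda$ be the rings of functions of $X$ on $U'$, on $U''$, and on the torus. Then $\cO(X)=\Lambda'\cap\Lambda''$ by (\ref{general.say}.3). We identify $\epsilon\Lambda$ with $\epsilon\,\C[M]$. A vector field $\xi$ on the torus gives an automorphism $1+\epsilon\xi$ of $\Lambda$.

Lift $\bar x_0,\bar x_1$ to $x_0,x_1\in\Lambda'$, lift $\bar y_r,\bar x_{r+1}$ to $y'',x''\in\Lambda''$, and lift $\bar\bp$ to $\bp$. Until the last step, the $P_i$ may contain negative powers of $T$ with coefficients in $(\epsilon)$. In the KSB case we always keep $t_i=0$, and take $x_1$ and $y''$ to be equations of $D_X$.

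The recurrence gives units $x_i\in\Lambda$ that lift the $\bar x_i$. There is a unique $\xi$ such that $1+\epsilon\xi$ sends $(y_r,x_{r+1})$ to $(y'',x'')$. Write it as a finite sum
$$
\xi=\textstyle\sum_m\xi_m,\qtq{where}\xi_m(z^u)=\lambda_m(u)\,z^{u-m}
$$
and $\lambda_m:M\to\C$ is linear. We show that the choices can be changed to make $\xi=0$.

\medskip

{\it Step 1: Restrictions on $\xi$.}
Since $\bar\bp$ is regular, the left and right polar parts of $x_i$ have the form $\epsilon\pi'_i$ and $\epsilon\pi''_i$. Then
$$
x_i-\epsilon\pi'_i\in\Lambda'\qtq{and}
(1+\epsilon\xi)(x_i-\epsilon\pi''_i)=x_i+\epsilon\bigl(\xi(z_i)-\pi''_i\bigr)\in\Lambda''.
$$
Comparing both with a lifting of $\bar x_i$ to $\cO(X)$, we see that $\xi(z_i)+\pi'_i-\pi''_i$ is the sum of a function on $U'$ and a function on $U''$. That is,
$$
\xi(z_i)+\pi'_i-\pi''_i\quad\mbox{has no exponents in }-\sigma^\circ.
\eqno{(\ref{lift.prop}.1)}
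$$
By (\ref{polar.lem}.1) this gives, for $0\leq i\leq r+1$, that
$$
\lambda_m(u_i)=0\qtq{if}m-u_i\in\sigma^\circ\setminus\bigl(\sigma^\circ_{0,i-1}\cup\sigma^\circ_{i+1,r+1}\bigr).
\eqno{(\ref{lift.prop}.2)}
$$

In the KSB case, $\omega_{X/A}(D_X)$ is generated by $\Omega':=d\log x_0\wedge d\log x_1$ on $U'$, and by $\Omega'':=d\log y''\wedge d\log x''$ on $U''$. Since $\Omega'=d\log x_r\wedge d\log x_{r+1}$, we have
$$
\Omega''=\bigl(1-\epsilon\textstyle\sum_m\lambda_m(m)z^{-m}\bigr)\Omega'.
$$
Modulo $\epsilon$ the two forms glue to a global section. By the KSB condition it lifts to $X$. The lifting is $(1+\epsilon f')\Omega'=(1+\epsilon f'')\Omega''$, with $f'$ regular on $U'$ and $f''$ regular on $U''$. Hence, in the KSB case,
$$
\lambda_m(m)=0\qtq{for all}m\in\sigma^\circ.
\eqno{(\ref{lift.prop}.3)}
$$

\medskip

{\it Step 2: Removing $\xi$.}
If we move the coordinates $(y_i,x_{i+1})$ of one chart by $1+\epsilon\zeta$, then those of all later charts move the same way, and $\xi$ becomes $\xi-\zeta$. Moving $(y'',x'')$ gives $\xi+\zeta$. So $\xi$ can be changed by any constant multiple of the following fields $\zeta$.
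\begin{itemize}
\item[(a)] A field that is regular on $U'$ or on $U''$, and in the KSB case also tangent to $D$ there. For this we move $(x_0,x_1)$ or $(y'',x'')$.
\item[(b)] $\zeta(z^u)=\pr{u_i}u\,z^{u-ju_i}$, where $1\leq i\leq r$ and $j\geq1$. For this we add $\epsilon T^{a_i-j}$ to $P_i$. This fixes $y_i$ and multiplies $x_{i+1}$ by $1+\epsilon z_i^{-j}$.
\item[(c)] $\zeta(z^u)=\pr u{u_{i+1}}\,z^{u-u_i}$, where $1\leq i\leq r$. For this we add $\epsilon$ to $t_i$, which is not allowed in the KSB case.
\end{itemize}
Every $\xi_m$ is a linear combination of these. If $m\notin\sigma^\circ$, then $z^{-m}$ is regular on $U'$ or on $U''$, so $\xi_m$ is of type (a). If $m\in\sigma^\circ$, there are two cases.

Assume first that $m=ju_i$. If $j\geq2$, then $\lambda_m(u_i)=0$ by (\ref{lift.prop}.2), so $\xi_m$ is a multiple of (b). In the KSB case the same holds for $j=1$ by (\ref{lift.prop}.3). Otherwise, for $j=1$, it is a combination of (b) and (c).

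Assume next that $m=bu_i+b'u_{i+1}$ with $b,b'\geq1$ and $0\leq i\leq r$. By (\ref{lift.prop}.2),
$$
\lambda_m(u_i)=0\mbox{ unless }(i,b)=(r,1),\qquad
\lambda_m(u_{i+1})=0\mbox{ unless }(i,b')=(0,1).
$$
As $r\geq1$, at least one of the two vanishings holds. So $\xi_m=0$ in the KSB case, by (\ref{lift.prop}.3). In general, $\xi_m$ is zero or a multiple of $z_0^{-b}\partial/\partial z_1$ on $U'$ or of $z_{r+1}^{-b'}\partial/\partial z_r$ on $U''$. These are of type (a).

\medskip

{\it Step 3: Conclusion.}
Now choose the liftings such that $\xi=0$. By (\ref{polar.lem}.1), the exponents of $\pi'_i$ and of $\pi''_i$ lie in disjoint subsets of $-\sigma^\circ$. So (\ref{lift.prop}.1) forces $\pi'_i=\pi''_i=0$, that is, $x_i\in\Lambda'\cap\Lambda''=\cO(X)$. Then $P_i(x_i)=y_{i-1}x_{i+1}$ is also in $\cO(X)$. Hence so is its part $\epsilon\sum_{j>0}\mu_jz_i^{-j}$ that comes from the negative powers of $T$. Thus all $\mu_j=0$, and we have a frame. \qed

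\begin{rem}
For $A=\C[\epsilon]$, the fields (b) are the Kodaira--Spencer classes of the coefficients of the $P_i$ in $H^1\bigl(U,T_U(-\log D)\bigr)$. They are linearly independent, since the coboundaries involve only $m\notin\sigma^\circ$. Thus $(o\in Z^0)$ is $\defsp_{\rm KSB}(S,D)$, with its scheme structure. By (\ref{structure.thm}.2) its reduced components are smooth, of dimension $\sum(a_i-k_i)$.
\end{rem}

\section{Zero chains}

\begin{defn}\label{chain.defn}
Let $\bk=(k_1,\dots,k_e)$ be a chain of integers, $e\geq 1$. Choose $w_0,w_1\in\Z^2$ with $\pr{w_0}{w_1}=1$, and set $w_{l+1}:=k_lw_l-w_{l-1}$. At each step these vectors turn counterclockwise by less than $\pi$. We call $\bk$ {\it admissible} if the total angle from $w_0$ to $w_{e+1}$ is at most $\pi$, and a {\it zero chain} if it equals $\pi$.

Set $\alpha_l:=\pr{w_0}{w_l}$. Admissibility means that $\alpha_1,\dots,\alpha_e>0$ and $\alpha_{e+1}\geq0$, with equality for zero chains. For a zero chain, $w_{e+1}=-w_0$, and $\pr{w_h}{w_l}>0$ for all $h<l$ with $(h,l)\neq(0,e+1)$.

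If $e\geq2$ and $k_l=1$, then $w_l=w_{l-1}+w_{l+1}$ can be omitted without changing the total angle. This {\it contraction} deletes $k_l$ and lowers its neighbors by 1.
\end{defn}

The next lemma is well known, see \cite{chr, ste-91}; we include the short proof.

\begin{lem}\label{chain.lem}
The map $\tau\mapsto\bk(\tau)$ is a bijection from the triangulations of the polygon $*,1,\dots,e$ to the zero chains of length $e$. Every admissible chain is termwise $\geq$ some zero chain, and distinct zero chains are incomparable.
\end{lem}

Proof. This is clear for $e=1$, so let $e\geq 2$. Every $\tau$ has a vertex $l\neq *$ that lies on a single triangle, and removing this triangle contracts $\bk(\tau)$. By induction, $\bk(\tau)$ is a zero chain and determines $\tau$.

If $\bk$ is admissible, then $k_l\alpha_l=\alpha_{l-1}+\alpha_{l+1}>0$, so all $k_l\geq1$. If some $k_l=1$, we contract it, use induction and put back a triangle, to get $\bk\geq\bk(\tau)$ for some $\tau$. Otherwise $\bk\geq(1,2,\dots,2,1)$, which comes from the diagonals through $*$.

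Finally, for two zero chains $\bk,\tilde\bk$, the sum
$$
\textstyle\sum_l(\tilde k_l-k_l)\alpha_l\tilde\alpha_l=
\sum_l\bigl(\alpha_l(\tilde\alpha_{l-1}+\tilde\alpha_{l+1})-\tilde\alpha_l(\alpha_{l-1}+\alpha_{l+1})\bigr)
$$
telescopes to $0$. So $\bk\leq\tilde\bk$ implies $\bk=\tilde\bk$. In particular, every zero chain is some $\bk(\tau)$. \qed

\begin{lem}\label{product.lem}
Let $\bk$ be any chain, and let $f_l,g_l$ be nonzero elements of a field such that $f_{l-1}f_{l+1}=f_l^{k_l}g_l$ for $1\leq l\leq e$. Then, for $1\leq l\leq e+1$,
$$
f_l=f_1^{\alpha_l}\,(g_1/f_0)^{\pr{w_1}{w_l}}\,\textstyle\prod_{1<h<l}g_h^{\pr{w_h}{w_l}}.
$$
\end{lem}

Proof. This is clear for $l=1,2$. The inductive step uses only that $w_{l+1}=k_lw_l-w_{l-1}$ and $\pr{w_l}{w_{l+1}}=1$. \qed

\begin{say}[Proof of Theorem~\ref{structure.thm}.2]\label{points.say}
The claim about inclusions follows from (\ref{chain.lem}). It remains to determine the regular data over $\C$. For $r=1$ all data are regular, so assume that $r\geq2$.

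Call $[i,j]$ a {\it segment} if $1\leq i<j\leq r$ and $t_l=0$ for $i<l<j$. For a segment set $e:=j-i+1$ and
$$
(f_0,f_1,f_2,\dots,f_{e+1}):=(y_{i-1},y_i,x_{i+1},\dots,x_{j+1}).
$$
Then $f_{l-1}f_{l+1}=F_l(f_l)$, where $F_1(T):=P_i(T-t_i)$ and $F_l:=P_{i+l-1}$ for $2\leq l\leq e$.

\medskip

{\it Claim \ref{points.say}.1.} For a regular datum, the orders of vanishing $k_l$ of the $F_l$ at $0$ form an admissible chain.

\medskip

By (\ref{polar.lem}.2), every $f_l$ is in $\C[f_0^{\pm1},f_1]$. Let $C$ be the curve $(f_1=0)$ and set $g_l:=F_l(f_l)/f_l^{k_l}$. If $f_l$ vanishes on $C$, then $g_l|_C$ is a nonzero constant. So, by (\ref{product.lem}) and induction, as long as $\alpha_1,\dots,\alpha_{l-1}>0$, we have
$$
f_l=f_0^{-\pr{w_1}{w_l}}f_1^{\alpha_l}\cdot(\mbox{a function that is a nonzero constant on $C$}).
$$
Suppose that $\alpha_l\leq0$ for some $1\leq l\leq e+1$, and take the first such $l$. Since $f_l$ has no pole along $C$, we get $\alpha_l=0$. Then $w_l=-w_0$, so $f_l|_C$ is not constant. If $l\leq e$, then $f_{l+1}=F_l(f_l)/f_{l-1}$ has a pole along $C$, which is impossible. So $l=e+1$, proving the claim.

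Given a regular datum, cut $[1,r]$ into segments at those $1<j<r$ for which $t_j\neq0$. By the claim and (\ref{chain.lem}), for each segment $[i,j]$ there is a triangulation of the polygon $*,i,\dots,j$ whose chain is $\leq$ the chain of orders. These fit together to a triangulation $\tau$. The datum satisfies (\ref{data.defn}.2) for $\tau$, since $T$ and $T+t_j$ are coprime at the cuts.

Conversely, take a datum in $Z_\tau$, and cut $[1,r]$ into segments at those $j$ for which $*j$ is an edge. Set $\Lambda':=\C[x_0^{\pm1},x_1]$. We show by induction on such $j$ that
$$
x_0,\dots,x_j\qtq{and}x_{j+1}/y_j^{k''_j}\qtq{are in}\Lambda'.
$$
For $j=1$ this holds since $(T+t_1)^{k''_1}$ divides $P_1$. For a segment $[i,j]$, apply (\ref{product.lem}) to the zero chain $(k''_i,k_{i+1},\dots,k_{j-1},k'_j)$. All exponents are $\geq0$. By induction, $f_1=y_i$ and $g_1/f_0=x_{i+1}/y_i^{k''_i}$ are in $\Lambda'$, and each $g_h$ is a polynomial in $f_h$. So $f_2,\dots,f_e$ and $f_{e+1}/g_e$ are, one after the other, in $\Lambda'$. Since $g_e=P_j(x_j)/x_j^{k'_j}$ is $y_j^{k''_j}$ times a polynomial in $x_j$, this completes the step.

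Thus all the $x_i$ are in $\C[x_0^{\pm1},x_1]$. The conditions (\ref{data.defn}.2) respect the symmetry in (\ref{charts.say}), so the $x_i$ are also in $\C[y_r,x_{r+1}^{\pm1}]$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{structure.thm}.3]\label{smooth.say}
Let $\bk=\bk(\tau)\leq\ba$. Over $Z^0_\tau$ write $P_i=T^{k_i}Q_i$, and apply (\ref{product.lem}) with $f_i=x_i$ and $g_i=Q_i(x_i)$. It shows that $x_1,\dots,x_r$ are divisible by $x_1$ where $x_0$ is invertible. By symmetry they are divisible by $x_r$ where $x_{r+1}$ is invertible. So they lie in the ideal of the boundary constructed in (\ref{frame.defn}). They generate it, since they lift generators of the ideal of $D$. For $l=r+1$ the formula reads
$$
x_0\,x_{r+1}=\textstyle\prod_{i=1}^rQ_i(x_i)^{\alpha_i}.
\eqno{(\ref{smooth.say}.1)}
$$

Now take a fiber for which all roots of the $Q_i$ are simple and nonzero. By (\ref{smooth.say}.1), the boundary $(x_1=\cdots=x_r=0)$ is contained in the open set $(x_0\neq0)=\spec\C[x_0^{\pm1},x_1]$. There it is the smooth curve $(x_1=0)$, on which
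$$
x_0\,x_{r+1}=\gamma:=\textstyle\prod_iQ_i(0)^{\alpha_i}\neq0.
\eqno{(\ref{smooth.say}.2)}
$$
The rest of the fiber is covered by the sets $(x_i\neq0)$ for $1\leq i\leq r$. By (\ref{polar.lem}.2), the ring $R_\bp[x_i^{-1}]$ is generated by $x_{i-1},x_i^{\pm1},x_{i+1}$. So $(x_i\neq0)$ is a 2-dimensional, closed subvariety of the smooth, irreducible surface $\bigl(x_{i-1}x_{i+1}=P_i(x_i),\ x_i\neq0\bigr)$, hence equal to it. \qed
\end{say}

\section{Dihedral pairs}\label{dihedral.sec}

\begin{say}[The double cover]\label{cover.say}
In this section $(S,D)$ is the cyclic pair
$$
\bullet\ -\ c_s\ -\ \cdots\ -\ c_2\ -\ (2c_1-2)\ -\ c_2\ -\ \cdots\ -\ c_s\ -\ \bullet.
$$
Draw the fan of its minimal resolution with middle ray $(0,1)$ and adjacent rays $(\pm1,c_1-1)$, and use the dual coordinates on $M$. The fan is symmetric, so the involution $\iota(v_1,v_2):=(v_1^{-1},-v_2)$ of the torus extends to $S$ and to its minimal resolution. On the latter it exchanges the two halves of the chain, and has just two fixed points, both on the middle curve. In the quotient, the middle curve has self-intersection $1-c_1$ and passes through two $A_1$ points. Resolving them gives the graph in Theorem~\ref{dihedral.thm}. So our dihedral pair is $(S,D)/\iota$; cf.\ \cite[Sec.3.3]{k-sing}.

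Since $\iota$ changes the sign of $d\log v_1\wedge d\log v_2$, this is the index 1 cover. Therefore KSB deformations of $(S,D)/\iota$ are the same as $\iota$-equivariant KSB deformations of $(S,D)$; cf.\ \cite[2.23]{k-mod}. Indeed, in one direction we take invariants. In the other, a KSB deformation $(Y,D_Y)$ of the quotient has $\omega^{[2]}_{Y/A}(2D_Y)\cong\cO_Y$, which makes $\cO_Y\oplus\omega^{[1]}_{Y/A}(D_Y)$ into a flat algebra. On its spectrum, the tautological form gives a KSB deformation as in (\ref{frame.defn}).

Every nonzero point of $\sigma\cap M$ has second coordinate $\geq1$, so $(0,1)$ is one of the minimal generators, say $u_d$. The symmetry reverses the order of the generators. Hence, for some $b\geq 1$,
$$
r=2d-1,\quad u_{d-1}=(1,b),\quad u_{d+1}=(-1,b),\quad a_d=2b,\quad a_{2d-i}=a_i.
$$
Furthermore $\iota^*z_i=\eta_iz_{2d-i}$, where the signs $\eta_i=\eta_{2d-i}$ satisfy $\eta_{i-1}\eta_{i+1}=\eta_i^{a_i}$ and $\eta_d=-1$. Set
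$$
P_i^\iota(T):=\eta_i^{a_i}P_{2d-i}(\eta_iT),
$$
and let $Z^\iota\subset Z^0$ be the subscheme where $P_i^\iota=P_i$ for all $i$. Such {\it symmetric} data are determined by $P_1,\dots,P_{d-1}$ and the even polynomial $P_d$. By the symmetry of the recurrence, $x_i\mapsto\eta_ix_{2d-i}$ extends $\iota$ to the family over $Z^\iota$.
\end{say}

\begin{lem}\label{equiv.lem}
The quotient by $\iota$ of the family over $(o\in Z^\iota)$ is a versal KSB deformation of $(S,D)/\iota$.
\end{lem}

Proof. On an equivariant KSB deformation $X$, the rule $(P_i,x_i)\mapsto(P_i^\iota,\eta_i\iota^*x_{2d-i})$ is an involution on the set of KSB frames. We need to lift an invariant frame of $\bar X$ to an invariant frame of $X$. Take any lifting as in (\ref{lift.prop}). It agrees with its conjugate modulo $\epsilon$. Since $\epsilon^2=0$, their average is again a KSB frame, and it is invariant. \qed

\begin{say}[Proof of Theorem~\ref{dihedral.thm}]
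The orders of vanishing at $0$ of a symmetric datum over $\C$ form a chain
$$
\bk=(k_1,\dots,k_{d-1},2\kappa,k_{d-1},\dots,k_1),\qtq{with half}\bk^+:=(k_1,\dots,k_{d-1},\kappa).
$$
For any chain of this shape we can choose $w_d=(0,1)$ and $w_{d\mp1}=(\pm1,\kappa)$. The vectors of $\bk^+$ are then $w_0,\dots,w_d,(-1,0)$. If $\phi$ is the total angle from $w_0$ to $w_d$, then $\bk$ has angle $2\phi$ and $\bk^+$ has angle $\phi+\frac\pi2$. So $\bk$ is admissible (resp.\ a zero chain) iff $\bk^+$ is.

Set $\ba^+:=(a_1,\dots,a_{d-1},b)$. For a zero chain $\bk^+\leq\ba^+$, let $L(\bk^+)$ be the linear space of symmetric data such that $T^{k_i}$ divides $P_i$ for $i<d$ and $T^{2\kappa}$ divides $P_d$. Since $\bk$ is a zero chain, $L(\bk^+)\subset Z^\iota$ by (\ref{structure.thm}.2). By (\ref{points.say}.1) and (\ref{chain.lem}), these spaces cover $Z^\iota$ and none contains another. (For $r=1$ this is clear.) So they are the irreducible components of $Z^\iota$.

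\medskip

{\it The bijection.}
The vectors of $\ba^+$ are $u_0,\dots,u_d,(-1,0)$. They span the cone dual to one half of the fan in (\ref{cover.say}), whose toric surface is $S^+:=(c_2-\cdots-c_s)$. If $b\geq2$, then these vectors are the minimal generators. So, by Theorem~\ref{structure.thm} and (\ref{chain.lem}), the zero chains $\leq\ba^+$ also index the components of $\defsp(S^+)$.

If $b=1$ and $d\geq2$, then every zero chain $\leq\ba^+$ ends in 1. We contract the last entry, both in $\ba^+$ and in these zero chains. This keeps the cone, and is a bijection onto the zero chains $\leq(a_1,\dots,a_{d-2},a_{d-1}-1)$. Repeating, we reach either the previous case or the chain $(1)$. In the latter case $S^+$ is smooth, and $(0)$ is the only zero chain.

\medskip

{\it The general fiber.}
At a general point of $L(\bk^+)$, the roots of each $Q_i$ are simple and nonzero. So the fiber is a smooth pair by (\ref{smooth.say}), and it remains to find the fixed points of $\iota$ on it.

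At a fixed point $x_d=0$ and $x_{2d-i}=\pm x_i$. Suppose that $x_i\neq0$ for some $1\leq i<d$. Applying (\ref{product.lem}) to $x_i,\dots,x_{r+1}$ gives, for $l>i$,
$$
x_l=x_i^{-\pr{w_{i+1}}{w_l}}\,x_{i+1}^{\pr{w_i}{w_l}}\,\textstyle\prod_{i<h<l}Q_h(x_h)^{\pr{w_h}{w_l}},
$$
where $x_{i+1}$ and the $Q_h(x_h)$ have positive exponents. Thus $x_d=0$ implies $x_{2d-i}=0$, a contradiction.

So the fixed points lie on the boundary. There $\iota$ acts as $x_0\mapsto\eta_0\gamma/x_0$ by (\ref{smooth.say}.2), giving exactly two fixed points. They tend to the singular point of $S$ as the datum tends to $o$, since $\bk\neq\ba$ and hence $\gamma\to0$. At an isolated fixed point of a smooth surface, an involution acts as $-1$. Hence the quotient has exactly two singular points, and each is $\bigl({\mathbb A}^2,\mbox{line}\bigr)/\{\pm1\}=(2-\bullet)$. \qed
\end{say}

\end{document}
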